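\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{On Spatial Discretizations of Nonlinear Schr{\"o}dinger Equations That Preserve Moving Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the nonlinear Schr{\"o}dinger (NLS) equation with an arbitrary smooth nonlinearity, we construct a nearest-neighbor discretization with exact, radiationless solitons whose position, amplitude and velocity are independent parameters. Their profiles are those of the continuum equation. The lattice conserves a positive mass, and for the cubic nonlinearity it is the Ablowitz--Ladik model. Its stationary solitons obey a two-point condition, and they are spectrally stable exactly when the continuum Vakhitov--Kolokolov criterion holds. For a general nonlinearity, any bounded range of amplitudes is covered once the spacing is small enough. For the saturable nonlinearity, all amplitudes and all spacings are covered. A simpler companion lattice is obtained in closed form in the cubic--quintic case.
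\end{abstract}

\maketitle

\section{Introduction}

Lattices of the nonlinear Schr{\"o}dinger (NLS) type describe light in waveguide arrays and condensates in periodic potentials, and they arise whenever the NLS equation is solved by finite differences \cite{book}. Passing to a lattice destroys two symmetries, the translations and the Galilean boosts. As a result, lattice solitons usually rest only at special positions, and they radiate when set in motion. The integrable Ablowitz--Ladik (AL) model \cite{AL} is the classical exception, but it is tied to the cubic nonlinearity.

There are systematic ways to recover the first symmetry for stationary states. They were developed for Klein--Gordon kinks \cite{SW,K03,KG}, and Kevrekidis, Dmitriev and Sukhorukov \cite{KDS} carried them over to NLS equations with polynomial nonlinearity (see also \cite{DKSYT}). In their lattices the stationary problem reduces to a two-point condition, so that a soliton at rest can be centered anywhere. Pelinovsky \cite{P06} characterized the cubic lattices with such a reduction and proved the existence of these solitons for small spacing.

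Much less is known about the second symmetry. In translationally invariant cubic lattices, moving solitons generally form only one-parameter families \cite{PMC}. The exact moving pulses of \cite{Kundu,KhDS} satisfy a constraint on their wavenumber or width unless the model is the AL one. In the on-site saturable lattice, radiation vanishes only for special combinations of velocity and frequency \cite{MCKC,OB}. The inverse method of Flach, Zolotaryuk and Kladko \cite{FZK} produces a lattice from one prescribed moving pulse, but that lattice depends on the pulse and on its velocity. We know of no earlier nearest-neighbor discretization of a general NLS equation that retains solitons with independent amplitude and velocity.

Here we construct one. We borrow the divided-difference argument from \cite{K03,KDS}, and the idea of prescribing the solution from \cite{FZK}. The difficulty is to accommodate all solitons in one lattice, with coefficients that stay smooth at zero field, where all their tails meet. The new ingredient is a regular boundary value problem that describes a soliton between two adjacent sites and does not contain its frequency.

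The paper is organized as follows. Section II states the result. Section III solves the auxiliary boundary value problem, and Section IV derives from it a first lattice with exact moving solitons. Section V gives the mass-conserving lattice. Section VI treats stability and compares our solitons with those of \cite{KDS}, and Section VII concludes.

\section{Setup}

We consider
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+G'(|\psi|^2)\psi=0, \label{NLS}
\end{equation}
where $G$ is real and $C^\infty$ on an open interval containing $[0,\infty)$. A constant in $G$ is irrelevant and a linear term is removed by a phase rotation. We may therefore write
\[
G(\rho)=\rho\,w(\rho)=\rho^2v(\rho)
\]
with $v$ smooth.

A \emph{soliton} of frequency $\omega=\kappa^2/2$, $\kappa>0$, is a positive function $Q$ that decays at $\pm\infty$ and satisfies
\begin{equation}
Q''=\kappa^2Q-2G'(Q^2)Q,\qquad Q'^2=\kappa^2Q^2-2G(Q^2). \label{ODE}
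\end{equation}
We use the following standard facts about this planar system (cf.\ \cite{BL}). The profile is symmetric about its only critical point, which we place at $x=0$. The value $\max Q^2$ is the first positive root of $w=\omega$, and $w'>0$ there. Hence $Q$ persists for nearby $\omega$ and depends smoothly on $\omega$, and $Q$, $Q'$, $\partial_\omega Q$ decay exponentially. We put $\mathcal N(\omega)=\int Q^2dx$.

Let $h$ be the lattice spacing, and write $\psi_\pm=\psi_{n\pm1}$, $\rho_n=|\psi_n|^2$ and $\rho_\pm=|\psi_\pm|^2$. We seek a lattice
\begin{equation}
i\dot\psi_n+\frac{\psi_--2\psi_n+\psi_+}{2h^2}+F(\psi_-,\psi_n,\psi_+;h^2)=0 \label{lattice}
\end{equation}
that admits all the waves
\begin{equation}
\psi_n(t)=Q(n\delta-ct-x_0)\,e^{i(kn+\Omega t)}, \label{wave}
\end{equation}
where
\begin{equation}
\sinh\kappa\delta=\kappa h,\qquad \lambda=\cosh\kappa\delta=\sqrt{1+2\omega h^2},\qquad
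c=\frac{\sin k}{h},\qquad \Omega=\frac{\lambda\cos k-1}{h^2}. \label{param}
\end{equation}
These values of $c$ and $\Omega$ are the ones that the linear part of (\ref{lattice}) imposes on the tails. Note that $\delta=h+O(h^3)$. If $h\to0$ with $k/h$ fixed, (\ref{wave}) becomes the Galilean boost of $Qe^{i\omega t}$ with velocity $k/h$.

We work with fields satisfying $\rho_n<K$, in either of two regimes:
\begin{itemize}
\item[(i)] $G$ and $K<\infty$ are arbitrary, and $h\le h_0$, where $h_0(G,K)>0$ is fixed in the proof;
\item[(ii)] $G'(\rho)=\rho/(1+\rho)$, $K=\infty$, and $h$ is arbitrary.
\end{itemize}
Estimates $O(h^j)$ are uniform for bounded amplitudes.

\begin{theorem}
In both regimes the lattice (\ref{L2}) below has the form (\ref{lattice}) and the following properties.
\begin{itemize}
\item[(a)] $F$ is smooth, including at zero field and at $h=0$, and it is real analytic if $G$ is. It is symmetric in $\psi_\pm$, commutes with phase rotations and complex conjugation, and vanishes to third order at zero field. Also $F(\psi,\psi,\psi;0)=G'(|\psi|^2)\psi$. Thus the lattice is a second-order discretization of (\ref{NLS}).
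\item[(b)] For every soliton with $\max Q^2<K$ and all real $k$ and $x_0$, the wave (\ref{wave}) is an exact solution.
\item[(c)] Solutions in $\ell^2$ conserve a mass $N=\sum_n\nu(\rho_n,\rho_{n+1})$, where $\nu(p,q)=\frac12(p+q)(1+O(h^2))$ is positive away from the origin.
\item[(d)] For $k=0$ and any $x_0$, the linearization about (\ref{wave}) has purely imaginary spectrum in $\ell^2$ if and only if $\mathcal N'(\omega)\ge0$.
\item[(e)] For $G'(\rho)=\rho$ the lattice is the AL model.
\end{itemize}
\end{theorem}

\section{Auxiliary problem}

Consider the arc of a soliton over an interval $[x,x+\delta]$. We parametrize it by the mass $m=h^{-1}\int_x^\xi Q^2$, which runs from $0$ to some value $M$, and we set
\[
\rho=Q^2(\xi),\qquad y=Q(x+\delta)\,Q(\xi)\,\frac{\sinh\kappa(x+\delta-\xi)}{\kappa h},\qquad B(\rho)=1+2h^2w(\rho).
\]
Since $\partial_m=hQ^{-2}\partial_\xi$, Eq.~(\ref{ODE}) gives
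\begin{equation}
\rho_m=2hQ'/Q,\qquad \tfrac14\rho_m^2+B(\rho)=\lambda^2,\qquad \rho_{mm}=-4h^2w'(\rho), \label{arc}
\end{equation}
and
\[
y_{mm}=\frac{h^2}{Q^5}\Big(Q''+\kappa^2Q-\frac{2Q'^2}{Q}\Big)y=h^2\,\frac{4G-2\rho G'}{\rho^3}\,y=-2h^2v'(\rho)\,y .
\]
At $m=M$ we have $y=0$ and $y_m=-1$. At $m=0$, the choice of $\delta$ in (\ref{param}) gives $y=Q(x)Q(x+\delta)$. Neither the two second-order equations nor these end conditions contain $\omega$, and none of them is singular at $\rho=0$.

With $s=m/M$, $z=y/M$ and $\eta=M^2$, the arc therefore solves
\begin{align}
\rho_{ss}&=-4h^2\eta\,w'(\rho), & \rho(0)&=p, & \rho(1)&=q, \label{bvp1}\\
z_{ss}&=-2h^2\eta\,v'(\rho)z, & z(1)&=0, & z_s(1)&=-1, \label{bvp2}
\end{align}
together with the closing condition
\begin{equation}
\eta\,\zeta^2=pq,\qquad\text{where }\ \zeta(p,q,\eta)=z(0). \label{close}
\end{equation}
The auxiliary problem is to solve (\ref{bvp1})--(\ref{close}) for arbitrary $p,q\in[0,K)$.

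\begin{lemma}
In both regimes the auxiliary problem has a solution that is smooth in $(p,q,h^2)$, and analytic if $G$ is. It satisfies $\zeta>0$, $\zeta+2\eta\zeta_\eta>0$ and $B(\rho(s))>0$. Both $\zeta$ and $\eta$ are symmetric in $p,q$. Every arc of a soliton with $\max Q^2<K$ coincides with this solution.
\end{lemma}

\begin{proof}
In regime (i), choose a compact interval $I$ in the domain of $v$ with $[0,K]$ in its interior. Let $(p,q)$ be near $[0,K]^2$ and $|\eta|\le2K^2$. For small $h$, the integral form of (\ref{bvp1}) is a contraction on $C([0,1];I)$. Its fixed point is smooth (analytic) in the parameters, and so is $z$. We have $\zeta=1+O(h^2)$ and $\zeta_\eta=O(h^2)$. Hence $\eta\zeta^2$ has $\eta$-derivative $1+O(h^2)$, Eq.~(\ref{close}) has exactly one root, and the implicit function theorem applies. The inequalities hold for small $h$. A soliton arc has values in $I$ and $M\le K\delta/h\le K$, so uniqueness applies to it.

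In regime (ii) we have
\[
v=\int_0^1\frac{r\,dr}{1+r\rho},\qquad (1+\rho)w'=\int_0^1\frac{(1-r)\,dr}{1+r\rho}.
\]
For $\rho\ge0$ it follows that $B\ge1$ and
\begin{equation}
0<w'\le\tfrac12,\qquad (1+\rho)w''\le-w',\qquad 0<(1+\rho)v''\le-2v'. \label{sat}
\end{equation}
Let $\eta\ge0$. The linear interpolant of $p$ and $q$ is a subsolution of (\ref{bvp1}), and adding $h^2\eta s(1-s)$ gives a supersolution. Thus a nonnegative solution exists. Since $w''<0$, it is unique, and the linearized operator $\mathcal L=-\partial_s^2-4h^2\eta w''(\rho)$ with Dirichlet conditions is invertible and obeys the maximum principle. In particular the solution is analytic in the parameters, and $\rho_p\ge0$. By (\ref{sat}),
\[
\mathcal L(\eta\rho_\eta)=4h^2\eta w'\le\mathcal L\big(\tfrac12(1+\rho)\big),
\]
so $\eta\rho_\eta\le\frac12(1+\rho)$. Using (\ref{sat}) again, the potential $W=-2h^2\eta v'(\rho)$ satisfies $W\ge0$, $W_\eta\ge0$ and $W_p\le0$. Iterating $z(s)=1-s+\int_s^1(r-s)Wz\,dr$ now gives
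\begin{equation}
\zeta\ge1,\qquad -z_s(0)\ge1,\qquad \zeta_\eta\ge0,\qquad \zeta_p\le0. \label{mono}
\end{equation}
Hence $\eta\zeta^2$ has $\eta$-derivative at least $1$, and (\ref{close}) has a unique root $\eta\ge0$, which is analytic in the parameters. This uniqueness covers the soliton arcs.

In both regimes, exchanging $p$ and $q$ reflects $\rho$. Let $\tilde z$ solve the differential equation in (\ref{bvp2}) with $\tilde z(0)=0$ and $\tilde z_s(0)=1$. The Wronskian of $z$ and $\tilde z$ is constant, so $z(0)=\tilde z(1)$. This says that $\zeta(p,q,\eta)=\zeta(q,p,\eta)$.
\end{proof}

From the solution we form the smooth functions
\begin{equation}
V(p,q)=-z_s(0),\qquad T(p,q)=\zeta\,\rho_s(0),\qquad U(p,q)=T+2pV. \label{UTV}
\end{equation}
When $h^2pq=0$ they equal $1$, $q-p$ and $p+q$. For $p,q>0$ we also define
\[
M=\sqrt\eta=\frac{\sqrt{pq}}{\zeta},\qquad \sigma=\frac{\rho_s(0)}{M}=\frac{T}{\sqrt{pq}},\qquad \Lambda=\Big(B(\rho)+\frac{\rho_s^2}{4\eta}\Big)^{1/2}.
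\]
By (\ref{bvp1}), $\Lambda$ is independent of $s$, and so it is symmetric in $p,q$.

\begin{lemma}
For $p,q>0$,
\begin{equation}
pV^2+TV=qB(p),\qquad U=2\sqrt{pq}\,\Lambda. \label{alg}
\end{equation}
If $Q$ is a soliton with $\max Q^2<K$, $f=Q(x)$ and $f_\pm=Q(x\pm\delta)$, then
\begin{equation}
U(f^2,f_\pm^2)=2\lambda ff_\pm,\qquad T(f^2,f_\pm^2)=\pm2hf_\pm Q'(x). \label{two}
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\rho z_s^2-\rho_szz_s-2h^2\eta\,v(\rho)z^2$ has $s$-derivative $4h^2\eta(w'-\rho v'-v)zz_s=0$. Equating its values at $s=0$ and $s=1$, and using (\ref{close}), gives the first identity in (\ref{alg}). Consequently $U^2=T^2+4pqB(p)=4pq\Lambda^2>0$. The sign of $U$ follows by continuity from $h=0$. On a soliton arc, (\ref{arc}) gives $\Lambda=\lambda$ and $\sigma=2hQ'(x)/f$. This is (\ref{two}) with the upper sign, and reflection in $x$ gives the lower sign.
\end{proof}

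Write $U=p+q+2h^2\mathcal G(p,q)$. The first relation in (\ref{two}) then reads
\begin{equation}
h^{-2}(f_+-f)^2-2h^{-2}(\lambda-1)ff_++2\mathcal G(f^2,f_+^2)=0. \label{KDStwo}
\end{equation}
This is the two-point condition of \cite{KDS}. There, the symmetric function $\mathcal G$ contains free parameters. Here it is determined so that the exact continuum profiles satisfy (\ref{KDStwo}). From $U=pV+qB(p)/V$ and one iteration of (\ref{bvp2}) we find
\begin{equation}
\mathcal G(p,q)=pq\int_0^1v\big(p+s(q-p)\big)\,ds+O(h^2). \label{G0}
\end{equation}
The second relation in (\ref{two}) has no counterpart in \cite{KDS}. It expresses the slope of the soliton through its lattice values, and this is what allows us to move it.

\section{Main problem}

For a smooth function $X(p,q)$, put $X_\pm=X(\rho_n,\rho_\pm)$ and
\[
[X]=\frac{X_+-X_-}{\rho_+-\rho_-}=\int_0^1X_q\big(\rho_n,\rho_-+r(\rho_+-\rho_-)\big)\,dr .
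\]
Subtracting the two versions of each relation in (\ref{two}) gives
\begin{equation}
(f_++f_-)[U]=2\lambda f,\qquad (f_+-f_-)[T]=2hQ'(x). \label{three}
\end{equation}
In the first equation we divided by $f_+-f_-$. This factor vanishes only at $x=0$, where the equation follows by continuity.

Now let $\Sigma_n=\psi_++\psi_-$ and consider
\begin{equation}
i\dot\psi_n+\frac1{2h^2}\Big\{[U]\,\Sigma_n-2\psi_n-2i[V]\,\psi_n\,{\rm Im}(\psi_n^\star\Sigma_n)\Big\}=0. \label{L1}
\end{equation}
Insert (\ref{wave}) and remove the factor $e^{i(kn+\Omega t)}$. Since $[U]-2\rho_n[V]=[T]$, the expression in braces becomes
\[
\cos k\,(f_++f_-)[U]-2f+i\sin k\,(f_+-f_-)[T]=2h^2(\Omega f+icQ'),
\]
while $i\dot\psi_n$ becomes $-\Omega f-icQ'$. Thus \emph{the lattice (\ref{L1}) has property (b)}.

It also has property (a). Indeed, $[U]-1$ and $[V]$ are smooth and vanish when $h^2\rho_n=0$. On constant fields the last term of (\ref{L1}) is zero, and $[U]=1+h^2G'(\rho_n)+O(h^4)$ by (\ref{G0}). Without its last term, which vanishes on real fields, (\ref{L1}) is the momentum-conserving lattice that the method of \cite{KDS} associates with $\mathcal G$.

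As an example, take the cubic--quintic nonlinearity $G=g_2\rho^2+g_3\rho^3$ and let $\gamma^2=2g_3h^2$. Since $v'$ is constant, $y=\gamma^{-1}\sin\gamma(M-m)$. Hence $\sin\gamma M=\gamma\sqrt{pq}$ and $V=\cos\gamma M$, and (\ref{alg}) gives
\begin{equation}
V=\sqrt{1-2g_3h^2pq},\qquad U=\frac{p+q+2g_2h^2pq}{\sqrt{1-2g_3h^2pq}}. \label{CQ}
\end{equation}
These formulas define (\ref{L1}) wherever the radicand is positive, which is everywhere if $g_3\le0$.

If $g_2\ge0$, \emph{this explicit lattice carries all the waves (\ref{wave}), for every amplitude and every $h$}. To see this, note that the computation in Lemma 2 is valid on any soliton arc. It yields (\ref{CQ}), $U>0$ and (\ref{two}) as soon as $\cos\gamma M>0$. For $g_3\le0$ this inequality is clear. For $g_3>0$ we have $\rho>0$ and $\rho_{mm}+4\gamma^2\rho=-4h^2g_2\le0$ on $[0,M]$, so Sturm comparison gives $2\gamma M<\pi$.

\section{Mass Conservation Law}

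We now build a lattice that has the same solitons and also conserves a mass. The mass density comes from an action evaluated on the solution of the auxiliary problem, in the spirit of exact discrete Lagrangians \cite{MW}. Define
\begin{equation}
\nu=\frac{U}{2\zeta}\int_0^1\frac{ds}{B(\rho(s))},\qquad E=\frac1\zeta,\qquad \alpha=\frac1{\zeta+2\eta\zeta_\eta},\qquad \beta=2E_p+2qE^3\alpha\zeta_\eta . \label{coef}
\end{equation}
Each of these is regarded as a smooth function of $(p,q)$, after substituting the root $\eta(p,q)$ of (\ref{close}). The first three are symmetric. For $p,q>0$ we have $\nu=\Lambda M\int_0^1ds/B$ and $M=\sqrt{pq}\,E$. Since $E-\alpha=2pqE^3\alpha\zeta_\eta$, we also have
\begin{equation}
\alpha+p\beta=E+2pE_p=2\sqrt{p/q}\;M_p. \label{ab}
\end{equation}

\begin{lemma}
Let $J=\alpha\sqrt{pq}$. For $p,q>0$,
\begin{equation}
\Lambda\nu_p=M_p-\frac{\sigma}{4B(p)},\qquad \Lambda J=p\,(1+\sigma M_p). \label{key}
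\end{equation}
Moreover, $\nu_p>0$ for all $p,q\in[0,K)$.
\end{lemma}

\begin{proof}
Consider the functional
\[
S[\rho,M,\Lambda]=\int_0^1\Big[\frac{\rho_s^2}{8MB(\rho)}+\frac M2\Big(\frac{\Lambda^2}{B(\rho)}-1\Big)\Big]ds
\]
at the solution of the auxiliary problem, where $\rho_s^2=4M^2(\Lambda^2-B)$. There $S=\Lambda\nu-M$, $\partial_MS=0$ and $\partial_\Lambda S=\nu$. The Euler--Lagrange expression equals $-(\rho_{ss}+2M^2B')/(4MB)$, which vanishes by (\ref{bvp1}). A variation of $\rho$ therefore contributes only a boundary term, and
\[
\partial_p(\Lambda\nu-M)=\nu\Lambda_p-\frac{\sigma}{4B(p)}.
\]
This is the first identity.

For the second, let $Z(p,q,M)=M\zeta(p,q,M^2)$, with $M$ as an independent variable. Then $Z_M=1/\alpha$, and $Z$ is the value at $m=0$ of $y(m)=Mz(m/M)$. Removing the interval $0\le m\le\epsilon$ leaves a solution of the same differential equations, so $Z(\rho|_{m=\epsilon},q,M-\epsilon)=y(\epsilon)$. We differentiate this at $\epsilon=0$, and we differentiate the closing condition $Z=\sqrt{pq}$ in $p$. The results are
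\begin{equation}
Z_M=V+\sigma Z_p,\qquad Z_p+Z_MM_p=\tfrac12\sqrt{q/p}. \label{Zid}
\end{equation}
Eliminating $Z_p$ gives $Z_M(1+\sigma M_p)=V+T/(2p)=U/(2p)$. By (\ref{alg}), this is the second identity.

In regime (i), $\nu_p=\frac12+O(h^2)$ is positive after decreasing $h_0$. In regime (ii), (\ref{mono}) gives $Z_p\le0$ and $V>0$, so $M_p\ge\frac12\alpha\sqrt{q/p}$. If $\sigma\le0$, then $\nu_p>0$ by (\ref{key}). If $\sigma>0$, then $\alpha\ge1/V$ by (\ref{Zid}), and $\sigma/B(p)\le\sqrt{q/p}/V$ by (\ref{alg}). Hence $\Lambda\nu_p\ge\sqrt{q/p}/(4V)>0$. Finally, the first identity in (\ref{key}) can be written
\begin{equation}
U\nu_p=q(E+2pE_p)-\frac{T}{2B(p)}. \label{nup}
\end{equation}
This form extends to $pq=0$, where it gives $\nu_p=1/(2B(p))>0$.
\end{proof}

Put $D_n=\partial N/\partial\rho_n=(\nu_p)_++(\nu_p)_->0$. The lattice of the Theorem is
\begin{equation}
i\dot\psi_n+\frac1{2h^2}\Big\{\frac1{D_n}\sum_\pm\big(\alpha_\pm\psi_\pm+\beta_\pm\psi_n\,{\rm Re}(\psi_n^\star\psi_\pm)\big)-2\psi_n\Big\}=0. \label{L2}
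\end{equation}
Multiply it by $\psi_n^\star$ and write $\psi_n=\sqrt{\rho_n}\,e^{i\theta_n}$. By (\ref{ab}), the imaginary and real parts are
\begin{align}
h^2D_n\dot\rho_n&=-\sum_\pm\alpha_\pm{\rm Im}(\psi_n^\star\psi_\pm)=-\sum_\pm J_\pm\sin(\theta_{n\pm1}-\theta_n), \label{pol1}\\
h^2D_n\dot\theta_n&=\sum_\pm(M_p)_\pm\cos(\theta_{n\pm1}-\theta_n)-D_n, \label{pol2}
\end{align}
where (\ref{pol2}) requires $\rho_n>0$.

\emph{Proof of (c).} Since $\alpha$ is symmetric, the right side of (\ref{pol1}) telescopes, so $\dot N=\sum_nD_n\dot\rho_n=0$. The function $\nu$ is smooth, vanishes at the origin, increases strictly in each argument, and equals $(p+q)/2$ at $h=0$. The stated properties of $\nu$ follow.

\emph{Proof of (b).} On the wave (\ref{wave}) we have $\Lambda_\pm=\lambda$ and $\sigma_\pm=\pm2hQ'/Q$. Adding the two versions of the first identity in (\ref{key}), and subtracting those of the second, gives
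\begin{equation}
(M_p)_++(M_p)_-=\lambda D_n,\qquad J_+-J_-=2hQQ'D_n. \label{crit}
\end{equation}
Since $\theta_{n\pm1}-\theta_n=\pm k$, Eqs.~(\ref{pol1}) and (\ref{pol2}) reduce to $\dot\rho_n=-c\,(Q^2)'$ and $\dot\theta_n=\Omega$. The wave satisfies both.

\emph{Proof of (a).} At $h=0$ we have $\alpha=D_n=1$ and $\beta=0$, so the division by $h^2$ that defines $F$ preserves smoothness and analyticity. At zero field $\alpha=D_n=1$, so $F$ vanishes to third order. The symmetries can be read off from (\ref{L2}). On a constant field with $|\psi|^2=p>0$, Eqs.~(\ref{ab}) and (\ref{key}) give
\[
\frac F\psi=\frac1{h^2}\Big(\frac{M_p}{\nu_p}-1\Big)=\frac1{h^2}\Big(\Lambda-1+\frac{\sigma}{4B\nu_p}\Big).
\]
For $q=p$ we have $\sigma=2h^2pw'(p)+O(h^4)$ and $\Lambda=1+h^2w(p)+O(h^4)$. The limit as $h\to0$ is therefore $w+pw'=G'(p)$.

\emph{Proof of (e).} If $v=\frac12$, then $\zeta=V=E=\alpha=1$, $\beta=0$, $T=q-p+h^2pq$ and $U=p+q+h^2pq$. Equation (\ref{nup}) gives $D_n=1/(1+h^2\rho_n)$. Hence $F=\frac12|\psi_n|^2(\psi_++\psi_-)$, which is the AL nonlinearity.

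\section{Stability and comparison of soliton solutions}

We first prove (d), which says that the stationary solitons have exactly the stability threshold of the continuum equation. The proof reduces the problem to the classical argument of \cite{VK}.

Let $f_n=Q(n\delta-x_0)$. By (\ref{crit}), $f$ is a critical point of the smooth functional
\[
\mathcal W(f)=\sum_n\big[\lambda\,\nu(f_n^2,f_{n+1}^2)-f_nf_{n+1}E(f_n^2,f_{n+1}^2)\big]=\lambda N-\sum_nM_+
\]
of real sequences in $\ell^2$. Put $\psi_n=e^{i\Omega t}(f_n+a_n+ib_n)$ and $D={\rm diag}(D_n)$. Linearizing (\ref{pol1}) and (\ref{pol2}) gives
\begin{equation}
2h^2D\dot a=L_-b,\qquad 2h^2D\dot b=-L_+a, \label{lin}
\end{equation}
where
\[
L_+=\mathcal W''(f),\qquad \langle L_-b,b\rangle=\sum_nJ_+\Big(\frac{b_{n+1}}{f_{n+1}}-\frac{b_n}{f_n}\Big)^2 .
\]
Both operators are bounded, symmetric and tridiagonal. As $|n|\to\infty$, their diagonal entries tend to $2\lambda>2$ and their off-diagonal entries tend to $-1$. Their essential spectrum is therefore positive. Clearly $L_-\ge0$, with kernel spanned by $f$.

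\emph{The off-diagonal entries of $L_+$ are negative.} Differentiate the first identity of (\ref{key}) in $q$. From $\Lambda^2=B(p)+\sigma^2/4$ we have $\Lambda\Lambda_q=\sigma\sigma_q/4$, and (\ref{key}) implies $p\sigma\nu_p=J-\Lambda p/B(p)$. With $p=f_n^2$ and $q=f_{n+1}^2$, the entry is therefore
\[
-j_n:=4\sqrt{pq}\,(\Lambda\nu_{pq}-M_{pq})=-\alpha q\,\sigma_q/\lambda .
\]
Near a soliton arc, the pair $(p,\sigma)$ determines $\omega$, $\delta$ and the Cauchy data of $Q$ smoothly, through (\ref{arc}). It thus determines a smooth function $q=Q^2(x+\delta)$, which by Lemma 1 inverts $q\mapsto\sigma(p,q)$. Hence $\sigma_q\ne0$. This remains true as $h$ decreases to $0$ with $Q$ and $x$ fixed, and in the limit $\sigma_q\to1/p$. Therefore $j_n>0$.

\emph{$L_+$ has exactly one negative eigenvalue.} Differentiating $\mathcal W'(f)=0$ in $x_0$ gives $L_+g=0$, where $g_n=Q'(n\delta-x_0)$. For finitely supported $\chi$, summation by parts then gives
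\[
\langle L_+(g\chi),g\chi\rangle=\sum_nj_ng_ng_{n+1}(\chi_{n+1}-\chi_n)^2 .
\]
The sequence $g$ changes sign once. Either it has no zero and exactly one weight in this sum is negative, or it has exactly one zero and no weight is negative. In both cases $L_+\ge0$ on a hyperplane, so there is at most one negative eigenvalue. Suppose there were none. Since $\langle L_+|g|,|g|\rangle\le\langle L_+g,g\rangle=0$, the sequence $|g|-g$ would lie in the kernel. It vanishes on a half-line but not identically, which is impossible because all $j_n\ne0$.

\emph{The criterion.} Put $\tilde L_\pm=D^{-1/2}L_\pm D^{-1/2}$ and $\varphi=D^{1/2}f$. The spectrum of (\ref{lin}) is symmetric about $0$. Up to a positive factor, the squares of its nonzero points are the nonzero spectral points of the self-adjoint operator $-\tilde L_-^{1/2}\tilde L_+\tilde L_-^{1/2}$. The range of $\tilde L_-^{1/2}$ is $\varphi^\perp$. Thus the spectrum is imaginary if $\tilde L_+\ge0$ on $\varphi^\perp$, and otherwise it contains a positive number.

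Differentiating $\mathcal W'(f)=0$ in $\lambda$ gives $\tilde L_+u=\varphi$, where $u=-\frac12D^{1/2}\partial_\lambda f$. Since $f$ is critical, $\lambda\,dN/d\lambda=d(\sum_nM_+)/d\lambda$. The arcs tile the line, so $\sum_nM_+=\mathcal N/h$. Hence
\[
\Delta:=\langle\tilde L_+u,u\rangle=-\frac14\frac{dN}{d\lambda}=-\frac{\mathcal N'(\omega)}{4h^3}.
\]
The space $\varphi^\perp$ is the orthogonal complement of $u$ for the quadratic form of $\tilde L_+$. If $\Delta\ne0$, the single negative direction of this form is therefore carried by $u$ when $\Delta<0$, and by $\varphi^\perp$ when $\Delta>0$.

If $\Delta=0$, suppose that $a\in\varphi^\perp$ were a negative direction. Choose $a'$ orthogonal to $a$ for the form, with $\langle\varphi,a'\rangle>0$. For small $\epsilon>0$, the vectors $a$ and $u-\epsilon a'$ would span a negative plane, which is impossible. This proves (d) and completes the proof of the Theorem.

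In regime (ii), $w$ is increasing and concave, so
\[
\mathcal N=\sqrt{\omega/2}\int_0^1\frac{(w^{-1})'(\omega r)}{\sqrt{1-r}}\,dr
\]
has positive derivative. The saturable solitons with $k=0$ are thus spectrally stable at every frequency, position and spacing.

We finally compare with the main class of \cite{KDS}, in which $F=(\psi_++\psi_-)R$ with $R$ real. Section IV shows that a lattice of this form can hold the continuum profiles at rest. To move them with arbitrary wavenumber, one has to leave this class unless the nonlinearity is cubic.

\begin{proposition}
Let $G$ be analytic. Suppose that a lattice with $F=(\psi_++\psi_-)R$, $R$ real, has a solution of the form (\ref{wave}) with some $\delta>0$, $\Omega$ and $c\cos k\ne0$, not necessarily related by (\ref{param}). Then $v$ is constant.
\end{proposition}

\begin{proof}
Write $Q_\pm=Q(x\pm\delta)$ and $\mu=\kappa\delta$. As in \cite{FZK}, eliminating $R$ between the real and imaginary parts gives
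\begin{equation}
Q'\,(Q_++Q_-)=C\,Q\,(Q_+-Q_-) \label{FZKeq}
\end{equation}
with a constant $C$. The unstable manifold of the origin in (\ref{ODE}) is analytic and odd. After a shift of $x$ we therefore have $Q=X+\sum_{j\ge1}c_jX^{2j+1}$ for small $X=e^{\kappa x}$.

The terms of order $X^2$ in (\ref{FZKeq}) give $C=\kappa\coth\mu$. At order $X^{2j+2}$, the coefficient of $c_j$ is $2\kappa(j\sinh2\mu-\sinh2j\mu)/\sinh\mu$, which is nonzero for $j\ge2$. So $c_1$ determines the whole series. The function $X/(1-c_1X^2)$ satisfies (\ref{FZKeq}) and must therefore equal $Q$. Then $Q'^2=\kappa^2Q^2(1+4c_1Q^2)$, and $v$ is constant by (\ref{ODE}) and analyticity.
\end{proof}

\section{Conclusions}

The two-point method of \cite{KDS} frees the position of a stationary lattice soliton for polynomial nonlinearities. We have freed its velocity as well, for every smooth nonlinearity and without enlarging the stencil. The resulting lattice extends the AL model, keeps the continuum soliton profiles, conserves a mass, and reproduces the continuum criterion for spectral stability at rest.

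There are some limitations. The coefficients are in general not polynomial, and for a general nonlinearity the spacing must be small in terms of the amplitude range. Outside the cubic case we do not claim a Hamiltonian structure or a conserved momentum for (\ref{L2}). The stability of the moving solitons, and the nonlinear stability of the stationary ones, remain open.

\end{document}
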